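\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}_n}
\newcommand{\Unc}{U_n^{\mathrm{nc}}}

\title[Haar traces on the unitary dual group]{Haar traces on the unitary dual
group by centering and telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of C\'ebron and Ulrich on the absorbing
states of the unitary dual group $U\langle n\rangle$. The free and the tensor
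convolutions have a Haar trace for every $n$. For $n\geq2$, the boolean,
monotone and anti-monotone convolutions have no Haar trace, and none of the five
has a Haar state. The free Haar trace is characterized by its vanishing on
reduced words, a property which we check on a convolution directly from the
definition of freeness. For the tensor Haar trace, absorption follows from one
intertwining relation. No cumulants and no moment formulas are used.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an integer $n\geq1$. The Brown algebra $\Unc$ is the universal $*$-algebra
generated by the entries of a unitary $n\times n$ matrix
$u$~\cite{Brown}. Matrix multiplication turns it into a dual group in the sense
of Voiculescu~\cite{Voiculescu}, denoted by $U\langle n\rangle$. Each of the
free, tensor, boolean, monotone and anti-monotone independences then defines a
convolution of states on $\Unc$, and for each of them one can look for an
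analogue of the Haar measure. C\'ebron and Ulrich~\cite{CU} settled this
question. When $n\geq2$, no state absorbs all states. Among traces, however,
there is an absorbing element, the \emph{Haar trace}, exactly for the free and
the tensor convolutions.

The existence of these two traces is the substantial part of their theorem. The
free Haar trace is a state first studied by McClanahan~\cite{McClanahan}.
In~\cite{CU}, its absorption property is derived from the free cumulants of a
Haar unitary and of compressions by matrix units, by following the summation
indices through the blocks of Kreweras complements. The tensor Haar trace is
defined there by operators on an infinite tensor product. All its moments are
computed by cutting a lattice path into levels, and traciality and absorption
are deduced from the resulting formula, the latter by an induction which removes
one level at a time. The later works~\cite{Baraquin,BCFMW} build on the
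description by cumulants, and we know of no other proof of the theorem.

We prove the full theorem without computing either trace. In the free case, we
multiply matrices instead of their entries. The trace is the only state
vanishing on the \emph{reduced words} in $u$, $u^*$ and the scalar matrices, and
a single centering shows that its convolution with any trace vanishes on them
too. In the tensor case, we realize the trace by elements $S_{ij}$ of a crossed
product, where traciality is automatic. Its convolution with another trace is
realized by elements $T_{ij}$ which satisfy
\[
T_{ij}=W_p\,S_{ij}\,W_{p-1}^*\qquad(p\geq1)
\]
for some unitaries $W_p$, and these unitaries telescope in every monomial. Each
negative statement is obtained by evaluating one monomial of length two. Besides
the definitions, we only use that a free product of tracial states is a tracial
state.

Several ingredients are borrowed. The two states are those
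of~\cite{McClanahan,CU}, and our crossed product is an algebraic form of the
operator model of~\cite{CU}. The passage from one-sided to two-sided absorption
is the argument of~\cite{CU}, and our counterexamples are streamlined versions
of those given there. Centering is the basic technique of free
probability~\cite{VDN}, and the link between the entries of a matrix and its
freeness from scalar matrices is studied with cumulants in~\cite{NSS}. Products
such as $W_p$ are the usual cocycles of a coupling to a shift, as in the
scattering theory of K\"ummerer and Maassen~\cite{KM}.

Section~\ref{prelim} recalls the five convolutions. Section~\ref{haar} states
and proves Theorems~\ref{states} and~\ref{traces}, which are Theorems~2.2
and~2.4 of~\cite{CU} (we quote the numbering of the arXiv version). The
existence proofs are in Sections~\ref{free} and~\ref{tensor}. The results
of~\cite{CU} on random matrices and L\'evy processes are not revisited here.

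\section{Preliminaries}\label{prelim}

All algebras are unital $*$-algebras. A \emph{state} is a positive unital linear
functional, and a \emph{trace} is a tracial state. We write $\M$ for the algebra
of complex $n\times n$ matrices, $E_{ij}$ for its matrix units, $I$ for its unit
and $\tr$ for its normalized trace. Linear maps act on matrices entry by entry.
Thus, if $\phi$ is a state on $\A$ and $X\in\M(\A)$, then $\phi(X)\in\M$. If
$\phi$ is a trace, then $\tr\circ\phi$ is a trace on $\M(\A)$.

\subsection{The five products of states}\label{products}

Let $\phi_1,\phi_2$ be states on $\A_1,\A_2$. We call these algebras the
\emph{legs} of their unital free product $\A_1\sqcup\A_2$. A product
$a_1\cdots a_r$ with $r\geq1$ is \emph{alternating} if $a_l\in\A_{t_l}$ and
$t_l\neq t_{l+1}$ for all $l$. An element of $\A_t$ is \emph{centered} if it
lies in $\ker\phi_t$.

\begin{defi}
The \emph{free product} $\phi_1*\phi_2$ is the unital linear functional on
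$\A_1\sqcup\A_2$ which vanishes on the alternating products of centered
elements. The \emph{tensor product} is the pull-back of the state
$\phi_1\otimes\phi_2$ of $\A_1\otimes\A_2$.

Suppose that each leg has a distinguished character $\delta$. The
\emph{boolean}, \emph{monotone} and \emph{anti-monotone products} are the unital
linear functionals whose values on an alternating product of elements of
$\ker\delta$ are respectively
\begin{equation}\label{three}
\prod_l\phi_{t_l}(a_l),\qquad
\phi_1\Big(\prod_{t_l=1}a_l\Big)\prod_{t_l=2}\phi_2(a_l),\qquad
\prod_{t_l=1}\phi_1(a_l)\;\phi_2\Big(\prod_{t_l=2}a_l\Big).
\end{equation}
\end{defi}

These five functionals are states, and the free product of two traces is a
trace; see~\cite{Muraki} and~\cite[Lecture~6]{NS}. \emph{The
formulas~\eqref{three} remain true when the end factors $a_1$ and $a_r$ are
arbitrary in their legs.} Indeed, they are linear in these factors, and
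replacing one of them by $1$ gives the formula for the shorter product.

Let $a,c$ belong to one leg, with state $\phi$, and let $b$ belong to the other,
with state $\psi$. For the free product (center the three factors) and for the
tensor product,
\begin{equation}\label{abc1}
abc\longmapsto\psi(b)\,\phi(ac).
\end{equation}
Now consider the boolean product, or the monotone product with $b$ in the first
leg, or the anti-monotone product with $b$ in the second leg. It sends
$a(b-\delta(b))c$ to $\phi(a)\psi(b-\delta(b))\phi(c)$, so that
\begin{equation}\label{abc2}
abc\longmapsto\delta(b)\,\phi(ac)\qquad\text{if }\phi(a)=0.
\end{equation}

\subsection{The dual group $U\langle n\rangle$ and its convolutions}

The algebra $\Unc$ is generated by the entries of $u=(u_{ij})_{i,j=1}^n$,
subject only to $u^*u=uu^*=I$. Every unitary $X\in\M(\A)$ therefore defines a
$*$-homomorphism $x\mapsto x(X)$ from $\Unc$ to $\A$, which sends $u_{ij}$ to
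$X_{ij}$. Given a state $\tau$ on $\A$, the state $x\mapsto\tau(x(X))$ is called
the \emph{law} of $X$. It is a trace if $\tau$ is.

In $\Unc\sqcup\Unc$, we write $u$ for the generating matrix of the first leg and
$v$ for that of the second. The coproduct, the counit and the antipode of
$U\langle n\rangle$ are the $*$-homomorphisms given by
\[
\Delta(u)=uv,\qquad\delta(u)=I,\qquad\Sigma(u)=u^*.
\]

\begin{defi}
Let $\phi,\psi$ be states on $\Unc$. The \emph{convolutions} $\phi\star_F\psi$,
$\phi\star_T\psi$, $\phi\star_B\psi$, $\phi\star_M\psi$ and $\phi\star_{AM}\psi$
are the laws of $uv$ under the free, tensor, boolean, monotone and anti-monotone
products of $\phi$ and $\psi$, the distinguished character being the counit.
\end{defi}

We shall use twice the \emph{flip} $F\in\M(\M)$, with entries $F_{ij}=E_{ji}$.
It is self-adjoint, and it is unitary because
$\sum_kE_{ki}E_{jk}=\delta_{ij}I$.

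\section{Haar states and Haar traces}\label{haar}

\begin{defi}
Let $\star$ be one of the five convolutions. A \emph{Haar state} is a state $h$
on $\Unc$ such that $h\star\phi=h=\phi\star h$ for every state $\phi$. A
\emph{Haar trace} is a trace $h$ which satisfies these equalities for every
trace $\phi$.
\end{defi}

There is at most one of each kind, since two of them satisfy $h=h\star h'=h'$.

\begin{thm}[C\'ebron--Ulrich]\label{states}
\begin{enumerate}
\item On $U\langle1\rangle$, the uniform measure of the unit circle is a Haar
state for all five convolutions.
\item If $n\geq2$, none of the five convolutions on $U\langle n\rangle$ has a
Haar state.
\end{enumerate}
\end{thm}

\begin{thm}[C\'ebron--Ulrich]\label{traces}
\begin{enumerate}
\item If $n\geq2$, the boolean, monotone and anti-monotone convolutions on
$U\langle n\rangle$ have no Haar trace.
\item For every $n\geq1$, the free and the tensor convolutions on
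$U\langle n\rangle$ each have a Haar trace.
\end{enumerate}
\end{thm}

Theorem~\ref{states}(1) is proved in Section~\ref{one}, and the negative
statements in Sections~\ref{negfree} and~\ref{negbool}. Theorem~\ref{traces}(2)
follows from Propositions~\ref{freeabs} and~\ref{tensorabs}, because in these
two cases it is enough to absorb on one side.

\begin{lm}\label{side}
Let $\star$ be $\star_F$ or $\star_T$. If a trace $h$ satisfies $h\star\phi=h$
for every trace $\phi$, then $h$ is a Haar trace and $h\circ\Sigma=h$.
\end{lm}

\begin{proof}
Since $(uv)^*=v^*u^*$, and since these two products are symmetric in the legs,
\begin{equation}\label{antipode}
(\phi\star\psi)\circ\Sigma=(\psi\circ\Sigma)\star(\phi\circ\Sigma).
\end{equation}
The automorphism $\Sigma$ permutes the traces, so $h'=h\circ\Sigma$ satisfies
$\phi\star h'=h'$ for every trace $\phi$. Hence $h=h\star h'=h'$.
\end{proof}

\subsection{The case of dimension one}\label{one}

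Here $U_1^{\mathrm{nc}}=\C[u,u^{-1}]$, and the uniform measure is the state
$h(u^k)=\delta_{k0}$, $k\in\Z$. All states are traces, and the Haar traces built
in Sections~\ref{free} and~\ref{tensor} vanish on $u^k$ for $k\neq0$ by
construction. This settles the free and the tensor cases.

For the other three products, let one leg carry $h$, and let $z\in\{u,v\}$ be
its generator. Taking adjoints, we only need to show that $(uv)^k$ is sent to
$0$ for $k\geq1$. This word begins or ends with $z$. Keep that letter, write
every other letter $y$ as $1+(y-1)$, and expand. Each term is an alternating
product with one end factor $z(z-1)^j$, $j\geq0$, whose other factors are powers
of $u-1$ and $v-1$. By~\eqref{three}, its value is a multiple of $h(zP(z))$ for
some polynomial $P$, and $h(zP(z))=0$.\qed

\subsection{The obstruction in the free and tensor cases}\label{negfree}

Let $n\geq2$. For $l=1,2$, let $\phi_l$ be the law of the flip under the state
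$m\mapsto m_{ll}$ of $\M$. Then
$\phi_l(u_{p1}u_{q1}^*)=(E_{1p}E_{q1})_{ll}=\delta_{pq}\delta_{l1}$. We have
\begin{equation}\label{test}
\Delta(u_{11}u_{11}^*)=\sum_{p,q}u_{1p}\,(v_{p1}v_{q1}^*)\,u_{1q}^*.
\end{equation}
For any state $h$ and $\star\in\{\star_F,\star_T\}$, formula~\eqref{abc1} gives
\[
(h\star\phi_l)(u_{11}u_{11}^*)=\delta_{l1}\sum_ph(u_{1p}u_{1p}^*)=\delta_{l1}.
\]
Thus $h\star\phi_1\neq h\star\phi_2$, and $h$ is not a Haar state.\qed

\subsection{The boolean, monotone and anti-monotone cases}\label{negbool}

For a unitary $g\in\M$, the trace $\phi_g(x)=\frac12\big(x(g)+x(-g)\big)$
vanishes on all the $u_{ij}$ and $u_{ij}^*$. Let $h$ be any state.
Applying~\eqref{abc2} to
$\Delta(u_{11}^*u_{11})=\sum_{p,q}v_{p1}^*(u_{1p}^*u_{1q})v_{q1}$ and
to~\eqref{test}, where only $p=q=1$ contributes, we find
\[
(h\star_B\phi_g)(u_{11}^*u_{11})=(h\star_M\phi_g)(u_{11}^*u_{11})
=(\phi_g\star_{AM}h)(u_{11}u_{11}^*)=|g_{11}|^2.
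\]
If $n\geq2$, this number depends on $g$. So $h$ is neither a Haar state nor a
Haar trace for any of these three convolutions.\qed

\subsection{The free case: reduced words}\label{free}

\begin{defi}
A \emph{reduced word} is a matrix of the form
\begin{equation}\label{word}
w=u^{\epsilon_1}m_1u^{\epsilon_2}\cdots m_{r-1}u^{\epsilon_r}\in\M(\Unc),
\end{equation}
where $r\geq1$, $\epsilon_l=\pm1$, $m_l\in\M$, and $\tr(m_l)=0$ whenever
$\epsilon_l\neq\epsilon_{l+1}$.
\end{defi}

\begin{lm}\label{hF}
Exactly one state $h_F$ on $\Unc$ satisfies $h_F(w)=0$ for every reduced word
$w$. This state is a trace.
\end{lm}

\begin{proof}
\emph{Uniqueness.} Since $X_{ij}Y_{kl}=(XE_{jk}Y)_{il}$ and
$u_{ij}^*=(u^{-1})_{ji}$, a monomial of length $r\geq1$ is an entry of a
product~\eqref{word} with unrestricted $m_l$. Whenever
$\epsilon_l\neq\epsilon_{l+1}$, replace $m_l$ by $m_l-\tr(m_l)I$. As
$u^{\epsilon_l}u^{\epsilon_{l+1}}=I$, this changes the entries only by
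combinations of shorter monomials. By induction on $r$, the entries of reduced
words, together with $1$, span $\Unc$.

\emph{Existence.} Let $\A=\M\sqcup\C[z,z^{-1}]$ with $z$ unitary, and let $\tau$
be the free product of $\tr$ and of the trace $z^k\mapsto\delta_{k0}$. The
corner $E_{11}\A E_{11}$ has unit $E_{11}$ and carries the trace $n\tau$. The
map $a\mapsto(E_{1i}aE_{j1})_{i,j}$ is a $*$-homomorphism from $\A$ to
$\M(E_{11}\A E_{11})$ which is the identity on $\M$. Let $h_F$ be the law of the
image of $z$; it is a trace. For $w$ as in~\eqref{word},
\[
h_F(w_{ij})=n\,\tau\big(E_{ji}\,z^{\epsilon_1}m_1z^{\epsilon_2}\cdots
m_{r-1}z^{\epsilon_r}\big).
\]
Split $E_{ji}$ and each $m_l$ into a scalar and a traceless part, and expand.
The scalar part of $m_l$ is zero unless $\epsilon_l=\epsilon_{l+1}$, so the
powers of $z$ never cancel. Every term is thus a multiple of an alternating
product of traceless matrices and nonzero powers of $z$, on which $\tau$
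vanishes.
\end{proof}

\begin{prop}\label{freeabs}
For every trace $\phi$ on $\Unc$, we have $h_F\star_F\phi=h_F$.
\end{prop}

\begin{proof}
Let $w$ be the reduced word~\eqref{word}. The coproduct replaces $u$ by $uv$ and
$u^{-1}$ by $v^*u^{-1}$, so
\[
\Delta(w)=X_0\,u^{\epsilon_1}X_1u^{\epsilon_2}\cdots X_{r-1}u^{\epsilon_r}X_r,
\]
where the $X_l$ have entries in the second leg. If
$\epsilon_l\neq\epsilon_{l+1}$, then $X_l$ is $m_l$ or $vm_lv^*$. Since
$\tr\circ\phi$ is a trace, the scalar matrix $\phi(X_l)$ is then traceless.

Write $X_l=\phi(X_l)+X_l^\circ$ for $0\leq l\leq r$, and expand. In each term,
the factors $X_l^\circ$ which occur cut the rest of the product into reduced
words in $u$, apart from possible scalar matrices at the two ends. The entries
of these reduced words are centered for $h_F$, and those of the $X_l^\circ$ are
centered for $\phi$. Each entry of $\Delta(w)$ is therefore a linear combination
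of alternating products of centered elements. Hence $(h_F\star_F\phi)(w)=0$, and
Lemma~\ref{hF} gives the result.
\end{proof}

The next two remarks are not needed for the theorems.

\begin{rmq}
The proof uses only that $\tr\phi(umu^*)=\tr(m)$ for all $m\in\M$, that is,
$\sum_k\phi(u_{ki}u_{kj}^*)=\delta_{ij}$. This condition on a state $\phi$ is
also necessary for $h_F\star_F\phi=h_F$. Indeed, $h_F(umu^*)=\tr(m)I$,
and~\eqref{abc1} then gives $(h_F\star_F\phi)(umu^*)=\tr\phi(umu^*)\,I$.
By~\eqref{antipode}, it follows that $\phi\star_Fh_F=h_F$ if and only if
$\sum_k\phi(u_{ik}^*u_{jk})=\delta_{ij}$. The sufficiency of these two
conditions was observed by Weber~\cite[Remark~2.5]{CU}.
\end{rmq}

\begin{rmq}
The same expansion shows that $\phi\star_Mh_F=h_F$ for \emph{every} state
$\phi$. Write $\Delta(w)=Y_0v^{\epsilon_1}Y_1\cdots v^{\epsilon_r}Y_r$, where
the $Y_l$ have entries in the first leg, and split $Y_l$ as
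$\delta(Y_l)+(Y_l-\delta(Y_l))$. We have $\delta(Y_l)=m_l$ for $0<l<r$. Since
$\ker\delta$ is stable under products, the monotone formula in~\eqref{three}
holds for arbitrary factors in the second leg. Each term thus contains the value
of $h_F$ on an entry of a reduced word, and vanishes. In view of
Theorem~\ref{states}, Lemma~\ref{side} does not extend to the monotone and
anti-monotone convolutions when $n\geq2$. The corresponding Proposition~2.6 in
the arXiv version of~\cite{CU} is stated for all five, but it is used there only
in the free and tensor cases.
\end{rmq}

\subsection{The tensor case: an intertwining relation}\label{tensor}

Let $\mathcal R=\bigotimes_{k\in\Z}\M$ be the algebraic infinite tensor product,
spanned by the tensors whose factors are almost all equal to $I$. We identify
$\M$ with the factor at site $0$, and write $\tr$ also for the product trace.
Let $\mathcal C=\mathcal R\rtimes\Z$ be the algebraic crossed product by the
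shift. Its elements are the finite sums $\sum_dy_ds^d$ with $y_d\in\mathcal R$,
where $s$ is a unitary and $y\mapsto sys^*$ moves site $k$ to site $k+1$. As the
shift preserves $\tr$, the formula $\tau(\sum_dy_ds^d)=\tr(y_0)$ defines a trace
on $\mathcal C$. Set
\[
S_{ij}=sE_{ji}.
\]
The matrix $S=sF\in\M(\mathcal C)$ is unitary, and its law $h_T$ is a trace on
$\Unc$.

\begin{prop}\label{tensorabs}
For every trace $\phi$ on $\Unc$, we have $h_T\star_T\phi=h_T$.
\end{prop}

\begin{proof}
We work in $\mathcal C\otimes\Unc$ with the trace $\tau\otimes\phi$, and
identify $\mathcal C$ with $\mathcal C\otimes1$. The element
$V=\sum_{k,l}E_{kl}\otimes u_{kl}$ is unitary. By definition, $h_T\star_T\phi$
is the law of the matrix $T$ with entries
\[
T_{ij}=\sum_ksE_{ki}\otimes u_{kj}=sVE_{ji}.
\]
Consider the unitaries $V_p=s^pVs^{-p}$ and $W_p=V_1V_2\cdots V_p$, with
$W_0=1$. For $p\geq1$, we have $W_ps=sVW_{p-1}$. Moreover, $W_{p-1}$ involves
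only $\Unc$ and the sites $1,\dots,p-1$, so it commutes with $E_{ji}$. Hence
$W_pS_{ij}=sVE_{ji}W_{p-1}=T_{ij}W_{p-1}$, that is,
\begin{equation}\label{intertwine}
T_{ij}=W_p\,S_{ij}\,W_{p-1}^*\quad\text{and}\quad
T_{ij}^*=W_{p-1}\,S_{ij}^*\,W_p^*\qquad(p\geq1).
\end{equation}

Let $x$ be a monomial of length $r$ in the $u_{ij}$ and $u_{ij}^*$, and let $d$
be the number of its unstarred letters minus the number of its starred letters.
If $d\neq0$, then $x(S)$ and $x(T)$ both lie in $\mathcal Rs^d\otimes\Unc$, so
both have trace zero. If $d=0$, apply~\eqref{intertwine} to the letters of
$x(T)$ from left to right, starting with $W_r$ and choosing $p$ at each step so
that adjacent unitaries cancel. The index moves by one at each letter, so it
stays nonnegative and ends at $r-d=r$. We obtain
\[
x(T)=W_r\,x(S)\,W_r^*.
\]
As $\tau\otimes\phi$ is a trace, it takes the same value on $x(T)$ and on
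$x(S)$.
\end{proof}

By Lemma~\ref{side}, $h_F$ and $h_T$ are the free and the tensor Haar traces.
This completes the proofs of Theorems~\ref{states} and~\ref{traces}.

\end{document}
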